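\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}

\title[Topological rigidity of singular quotients]{A short proof of topological rigidity for singular quotients of symmetric domains}
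\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to a theorem of Greb, Kebekus and Peternell, a singular quotient of an
irreducible bounded symmetric domain of dimension at least two is determined by
its topology, up to conjugation. We give a short proof that uses neither Mostow
rigidity nor Whitney stratifications. There is one exception. For ball quotients
of dimension at least three with transversal $E_8$-singularities, we need an
assumption on the homeomorphism. The original proof needs it too, and we show by
example that it is not automatic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigidity of locally symmetric manifolds}

Throughout, $\Omega \subset \bC^n$ is an irreducible bounded symmetric domain of
dimension $n \geq 2$. Siu proved that among compact K\"ahler manifolds, a smooth
compact quotient of $\Omega$ is determined by its homotopy type, up to
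conjugation. This rests on the following statement about maps, which is the only
rigidity theorem that we use.

\begin{thm}[{Siu, \cite[Thm.~6]{Siu80} and \cite{Siu81}}]\label{thm:siu}
Let $Y$ and $Z$ be connected compact K\"ahler manifolds of dimension $n$, where
$Y$ has universal cover $\Omega$. Then every continuous map $Z \to Y$ of
non-zero degree is homotopic to a holomorphic or conjugate-holomorphic map. \qed
\end{thm}

\subsection{Varieties with quotient singularities}

A \emph{singular quotient of $\Omega$} is a normal projective variety $X$ that
has a finite cover, \'etale in codimension one, by a manifold with universal
cover $\Omega$. Greb, Kebekus and Peternell state in \cite[Thm.~1.3]{GKP} that
every normal projective variety $M$ homeomorphic to such an $X$ is biholomorphic
or conjugate-biholomorphic to $X$.

Their proof uses Whitney stratifications to transport the cover from $X$ to $M$,
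and Theorem~\ref{thm:siu} to identify the two covers. A second isomorphism is
then constructed in order to identify $M$ with $X$. This takes Mostow rigidity,
a density theorem for periodic vectors in higher rank, and a description of the
isometries of $\Omega$.

The first of these steps relies on the assertion that $X$ is not a topological
manifold at any of its singular points \cite[Sect.~2.3, Step~2]{GKP}. This can
fail. If $I \subset \SU(2)$ is the binary icosahedral group, so that $\bC^2/I$ is
the $E_8$-singularity, then the double suspension theorem of Cannon and Edwards
\cite{Can79, Edw06} gives a homeomorphism
\begin{equation}\label{eq:E8}
  (\bC^2/I) \times \bC^{n-2} \approx \bR^{2n} \qquad \text{for every } n \geq 3.
\end{equation}
See \cite[Thm.~A]{Lan19}, and see \cite{CKSW} for another appearance of these
singularities in algebraic geometry. We call a singular quotient $X$ of $\Omega$
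\emph{exceptional} if $\Omega$ is a ball of dimension $n \geq 3$ and some
analytic germ of $X$ is isomorphic to the germ of $(\bC^2/I) \times \bC^{n-2}$ at
the origin.

\subsection{Main results of this paper}

We prove the rigidity theorem in the following form.

\begin{thm}[Rigidity of singular quotients, see Section~\ref{sec:3}]\label{thm:main}
Let $X$ be a singular quotient of $\Omega$, let $M$ be a normal projective
variety, and let $f \colon M \to X$ be a homeomorphism. If $X$ is exceptional,
assume that $f^{-1}(X_{\sing})$ is not Zariski dense in $M$. Then $M$ and $X$ are
biholomorphic or conjugate-biholomorphic.
\end{thm}

For exceptional $X$, this falls short of the statement printed in \cite{GKP},
and we do not know whether that statement is true. Theorem~\ref{thm:main} does
cover every case in which the proof in \cite{GKP} is valid, because that proof
needs $f^{-1}(X_{\sing})$ to be analytic. Example~\ref{ex:E8} shows that
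exceptional quotients exist in every dimension $n \geq 3$, and that
$f^{-1}(X_{\sing})$ can then be Zariski dense.

The rigidity argument is given in Section~\ref{sec:2}. It also allows quotient
maps that are branched along divisors. There are two simplifications. First, we
transport the cover over an arbitrarily small Zariski open set and extend the
comparison map by continuity. Since we never need the extension to be a
homeomorphism, no stratification is required. Second, Montel's theorem shows
that the isomorphism obtained from Theorem~\ref{thm:siu} already commutes with
the Galois group. This replaces the whole construction of the second
isomorphism. Section~\ref{sec:3} proves a corrected form of the assertion on
singular points quoted above.

\subsection*{Relation to earlier work}

The plan of pulling back the cover, applying Siu's theorem on a resolution and
comparing contracted curves is that of \cite{GKP}, who refer to
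\cite[Rem.~86]{Cat15} for part of the last step. A footnote in
\cite[Sect.~2.3, Step~4]{GKP} suggests, without details, that one could keep
track of the group actions instead of using Mostow's theorem.
Lemma~\ref{lem:aut} is our way of doing so. For related results on torus
quotients branched along divisors, see \cite{Cat24}.

\section{Rigidity for finite quotients of locally symmetric manifolds}
\label{sec:2}

If a finite group acts faithfully on a manifold, the \emph{branch locus} of the
quotient map is the image of the set of points with non-trivial stabiliser.

\begin{thm}[Rigidity of finite quotients]\label{thm:core}
Let $Y$ be a projective manifold with universal cover $\Omega$, let $G \subseteq
\Aut(Y)$ be a finite group, and let $B$ be the branch locus of the quotient map
$\tau \colon Y \to X := Y/G$. Let $M$ be a normal projective variety and
$f \colon M \to X$ a homeomorphism such that $f^{-1}(B)$ is not Zariski dense.
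Then $M$ and $X$ are biholomorphic or conjugate-biholomorphic.
\end{thm}

\subsection{Preparation for the proof of Theorem~\ref*{thm:core}}

The next lemma is classical; compare the uniqueness theorems of \cite{BN67}. We
prove it by an iteration in the style of H.~Cartan's uniqueness theorem.

\begin{lem}\label{lem:aut}
Let $Y$ be a compact complex manifold with universal cover $\Omega$. If
$a \in \Aut(Y)$ acts on $\pi_1(Y)$ by an inner automorphism, then $a$ is the
identity.
\end{lem}

\begin{proof}
Write $Y = \Omega/\Lambda$. By assumption, $a$ has a lift $A \in \Aut(\Omega)$
that commutes with $\Lambda$. Using the Euclidean norm, set
\[
  s := \sup_{z \in \Omega} \| A(z) - z \| < \infty.
\]
As $Y$ is compact, the supremum is approached along a sequence $\lambda_j(z_j)$
with $\lambda_j \in \Lambda$ and $z_j \to z_0 \in \Omega$. By Montel's theorem,
we may assume that the $\lambda_j$ converge locally uniformly to a bounded
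holomorphic map $\ell \colon \Omega \to \bC^n$. The map
\[
  \ell \circ A - \ell = \lim_j \, (A \circ \lambda_j - \lambda_j)
\]
has norm at most $s$ everywhere, and norm $s$ at $z_0$. By the maximum principle,
it is a constant vector $c$ of norm $s$. Hence $\ell(A^m z_0) = \ell(z_0) + mc$
for all $m \geq 0$. Since $\ell$ is bounded, $s = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:core}}

We construct a commutative diagram
\[
\begin{tikzcd}[column sep=2.2cm]
  Z \ar[r, "\pi\text{, resolution}"] & N \ar[r, "F\text{, continuous}"] \ar[d, "\sigma"'] & Y \ar[d, "\tau"] \\
  & M \ar[r, "f"'] & X
\end{tikzcd}
\]
whose vertical maps are quotients by $G$, and then replace $F$ by an equivariant
isomorphism.

\subsubsection*{Step 1: Lifting the homeomorphism}

Choose a non-empty Zariski open set $M^\circ \subseteq M_{\reg}$ that misses
$f^{-1}(B)$, and put $Y^\circ := \tau^{-1}(f(M^\circ))$. The map
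$f^{-1} \circ \tau \colon Y^\circ \to M^\circ$ is a topological $G$-covering,
possibly disconnected. The Riemann existence theorem
\cite[Exp.~XII, Thm.~5.1]{SGA1} says that finite topological coverings and finite
\'etale covers of a complex variety form equivalent categories. It gives an
\'etale $G$-cover $N^\circ \to M^\circ$ and an equivariant homeomorphism
$F^\circ \colon N^\circ \to Y^\circ$ over $M^\circ$.

Let $\sigma \colon N \to M$ be the normalisation of $M$ in $N^\circ$. Then
$\sigma$ is finite, $N$ is a disjoint union of normal projective varieties, and
$N^\circ = \sigma^{-1}(M^\circ)$ is dense in $N$. The action of $G$ extends to
$N$, and $N/G = M$ because $M$ is normal.

\begin{claim}\label{claim:ext}
The map $F^\circ$ extends to a continuous, $G$-equivariant map
$F \colon N \to Y$ with $\tau \circ F = f \circ \sigma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref*{claim:ext}]
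We argue as in the theory of branched coverings \cite{Fox57}. Given $p \in N$,
choose disjoint, arbitrarily small open balls around the finitely many points of
$\tau^{-1}(f(\sigma(p)))$. Since $\tau$ is proper, $p$ has a connected open
neighbourhood $U$ such that $\tau^{-1}(f(\sigma(U)))$ lies in their union. Since
$N$ is normal, $U \cap N^\circ$ is connected, so $F^\circ$ maps it into a single
ball. The centre of this ball does not change when the balls and $U$ are shrunk.
Thus $F^\circ$ has a limit at every point $p$, and these limits define a
continuous extension. The other two properties hold on $N^\circ$, hence
everywhere.
\end{proof}

\subsubsection*{Step 2: An isomorphism between $N$ and $Y$}

Let $N_1$ be a component of $N$, and let $\pi \colon Z \to N_1$ be a projective
resolution that is an isomorphism over the smooth locus. We have
$F^{-1}(Y^\circ) = N^\circ$, so $F \circ \pi$ is a homeomorphism over the
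non-empty open set $F(N_1 \cap N^\circ)$. It therefore has degree $\pm 1$, and is
in particular surjective. As points of $Y^\circ$ have only one preimage in $N$,
it follows that $N^\circ \subseteq N_1$, so $N = N_1$.

By Theorem~\ref{thm:siu}, the map $F \circ \pi$ is homotopic to a holomorphic or
conjugate-holomorphic map $\psi \colon Z \to Y$. After conjugating $Y$ and $X$ if
needed, $\psi$ is holomorphic. It then has degree one and is birational. For
every irreducible curve $C \subset Z$, we have
\[
  (\tau \circ \psi)_* [C] = f_* (\sigma \circ \pi)_* [C]
  \qquad \text{in } H_2(X, \bQ).
\]
A morphism to a projective variety contracts $C$ if and only if it sends $[C]$ to
zero. Since $f_*$ is bijective and $\sigma$ and $\tau$ are finite, $\psi$ and
$\pi$ contract the same curves. Both are birational morphisms onto normal
projective varieties, so their fibres are connected, and
$\psi_* \mathcal{O}_Z = \mathcal{O}_Y$ and $\pi_* \mathcal{O}_Z = \mathcal{O}_N$.
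Any two points of a fibre are joined by a chain of curves in that fibre. Hence
$\psi$ and $\pi$ have the same fibres, and $\psi = h \circ \pi$ for an
isomorphism $h \colon N \to Y$.

\subsubsection*{Step 3: End of proof}

We now know that $\pi$ is a birational morphism between projective manifolds, so
it is bijective on fundamental groups. Since $h \circ \pi$ and $F \circ \pi$ are
homotopic, $h$ and $F$ induce the same homomorphism $\pi_1(N) \to \pi_1(Y)$, up
to inner automorphisms. Let $g \in G$. From $g^{-1} \circ F \circ g = F$ we see
that
\[
  g^{-1} \circ h \circ g \circ h^{-1} \in \Aut(Y)
\]
acts on $\pi_1(Y)$ by an inner automorphism. By Lemma~\ref{lem:aut}, it is the
identity. Thus $h$ is $G$-equivariant and descends to an isomorphism
$M = N/G \to Y/G = X$. \qed

\section{Topological singularities of singular quotients}
\label{sec:3}

It remains to verify the hypotheses of Theorem~\ref{thm:core}. We first recall
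the standard passage to a Galois cover.

\begin{rem}[Galois covers]\label{rem:galois}
Let $X$ be a singular quotient of $\Omega$, with smooth cover
$\widehat{X} \to X$ as in the definition. By purity of the branch locus, this
cover is \'etale over $X_{\reg}$, and hence so is its Galois closure
$\tau \colon Y \to X$. By purity again, $Y \to \widehat{X}$ is \'etale. Thus $Y$
is a projective manifold with universal cover $\Omega$, we have $X = Y/G$ for the
Galois group $G$, and the branch locus of $\tau$ equals $X_{\sing}$.
\end{rem}

\begin{prop}[Topologically smooth singular points]\label{prop:top}
Let $X$ be a singular quotient of $\Omega$. If $X$ is a topological manifold near
some point of $X_{\sing}$, then $X$ is exceptional.
\end{prop}

Before proving the proposition, we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is not exceptional, Proposition~\ref{prop:top} gives
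$f^{-1}(X_{\sing}) \subseteq M_{\sing}$. So $f^{-1}(X_{\sing})$ is not Zariski
dense in either case. By Remark~\ref{rem:galois}, Theorem~\ref{thm:core} applies.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:top}}

Write $X = Y/G$ as in Remark~\ref{rem:galois}. The Bergman metric of $\Omega$
induces a $G$-invariant metric on $Y$.

\subsubsection*{Step 1: Finding the icosahedral group}

Here we follow the first step of Lange's proof of \cite[Thm.~A]{Lan19}. Consider
the points $y \in Y$ with non-trivial stabiliser such that $X$ is a topological
manifold near $x := \tau(y)$. Choose one whose stabiliser $H$ has minimal order.
Put $V := T_yY$, let $W \subseteq V$ be the orthogonal complement of $V^H$, and
put $k := \dim W$. We have $k \geq 2$ because $\tau$ is \'etale in codimension
one.

The action of $H$ can be linearised near $y$, and minimality then shows that $H$
acts freely on $W \setminus \{0\}$. The germ of $X$ at $x$ is that of
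$(W/H) \times \bC^{n-k}$, where $W/H$ is the cone over the manifold
$S := S^{2k-1}/H$. Since
\[
  H_i\bigl(X, X \setminus \{x\}; \bZ\bigr) \cong
  \widetilde{H}_{i - 2(n-k) - 1}(S; \bZ),
\]
the manifold $S$ is an integral homology sphere. By a theorem of Sjerve
\cite{Sje73}, an integral homology sphere of dimension at least three that is
covered by a sphere is either simply connected, or three-dimensional with
fundamental group $\mathrm{SL}_2(\mathbb{F}_5)$. So $k = 2$. The perfect group
$H$ lies in $\SU(W)$ and equals $I$ in suitable coordinates. Finally,
$n \geq 3$, because the vertex of $\bC^2/I$ has non-trivial local fundamental
group.

\subsubsection*{Step 2: The domain is a ball}

Let $R$ be the curvature tensor at $y$, and consider the $I$-invariant real
quartic $\varphi(v) := R(v, \bar v, v, \bar v)$ on $V$. As a representation of
$\SU(W)$, the space of quartics in $v$ and $\bar v$ is a sum of copies of
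$\Sym^d W$ with $d \leq 4$. The group $I$ has no non-zero invariants in
$\Sym^d W$ for $0 < d < 12$, see \cite{Kle84}. Hence $\varphi$ is invariant under
$\SU(W)$, and thus under $\Un(W)$, which has the same orbits in $V$.

Let $K \subseteq \Un(V)$ be the stabiliser of $\varphi$, with complexified Lie
algebra $\fg \subseteq \End(V)$. This algebra acts irreducibly on $V$, because
$K$ contains the connected isotropy group of the irreducible domain $\Omega$.
Since $\Un(W) \subseteq K$, it contains the orthogonal projection $P$ onto a line
$L \subset W$. The eigenspaces of $\operatorname{ad} P$ give a decomposition
\[
  \fg = \fg_- \oplus \fg_0 \oplus \fg_+, \qquad
  \fg_- \subseteq \Hom(L, L^\perp), \quad \fg_+ \subseteq \Hom(L^\perp, L),
\]
with $\fg_0$ block diagonal. As $[\fg_0, \fg_-] \subseteq \fg_-$, the subspace
$L + \fg_- L$ is stable under $\fg$ and therefore equals $V$. So
$\fg_- = \Hom(L, L^\perp)$ and, taking adjoints, $\fg_+ = \Hom(L^\perp, L)$.
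Together with $P$, these spaces generate the Lie algebra $\End(V)$. Thus
$K = \Un(V)$. It follows that $\Omega$ has constant holomorphic sectional
curvature, so it is a ball \cite[Ch.~IX, Sect.~7]{KN69}. \qed

\subsection{The exceptional case}

The following example is not used in the proofs above. It shows that the extra
assumption in Theorem~\ref{thm:main} does not follow from the other hypotheses.

\begin{example}[Exceptional ball quotients]\label{ex:E8}
Let $n \geq 3$ and $\zeta := e^{2\pi i/5}$. Klein's matrices for
$I \subset \SU(2)$ have entries in $\bQ(\zeta)$, see \cite{Kle84}. Let $I$ act on
the first two coordinates of $\bQ(\zeta)^{n+1}$. It preserves a
$\bZ[\zeta]$-lattice $E$, as well as the Hermitian form
\[
  q(z) := |z_1|^2 + \dots + |z_n|^2 - \sqrt{5}\, |z_{n+1}|^2 .
\]
The form becomes definite when $\sqrt 5$ is replaced by $-\sqrt 5$, so
$\Un(E, q)$ is a cocompact lattice in $\Un(n,1)$, see \cite{BHC62}. The kernel
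$\Lambda$ of its action on $E/7E$ is torsion free by Minkowski's lemma. Hence
$Y := \bB^n/\Lambda$ is a projective manifold on which $I$ acts.

Suppose that $\gamma \in \Lambda \rtimes I$ is non-trivial and fixes a point of
$\bB^n$. Then $\gamma$ has finite order. This order equals that of its image
$g \in I$, so it divides $60$. The characteristic polynomials of $\gamma$ and $g$
agree modulo $7$, and the $60$th roots of unity remain distinct modulo any prime
above $7$. So $\gamma$ has the same eigenvalues $\mu, \mu^{-1}, 1, \dots, 1$ as
$g$, where $\mu \neq 1$. Its eigenspaces have dimension at most $n-1$, and its
fixed locus in $\bB^n$ has codimension at least two. Therefore $X := Y/I$ is a
singular quotient of $\bB^n$. Its germ at the image $x$ of the origin is that of
$(\bC^2/I) \times \bC^{n-2}$, so $X$ is exceptional.

By \eqref{eq:E8}, there is a topological chart around $x$. In this chart, choose
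disjoint closed balls $D_j$ that converge to $x$ and are centred at points
$x_j \in X_{\sing}$. The interior of each $D_j$ is Zariski dense in $X$. We can
therefore pick interior points $p_j \in D_j$ that form a Zariski dense set: for
each $d$ in turn, choose finitely many further points so that no non-zero form of
degree $d$ on $X$ vanishes at all of them. Let $f \colon X \to X$ be a
homeomorphism that preserves each $D_j$, sends $p_j$ to $x_j$, and is the
identity outside the balls. Then $f^{-1}(X_{\sing})$ is Zariski dense.
\end{example}

Here $M = X$, so the example contradicts Step~2 of \cite[Sect.~2.3]{GKP}, but not
the conclusion of their theorem. We leave the remaining case as a question.

\begin{question}
Let $X$ be an exceptional ball quotient. Is every normal projective variety that
is homeomorphic to $X$ biholomorphic or conjugate-biholomorphic to $X$?
\end{question}

\end{document}
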